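\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CM}{\mathbb{C}}
\newcommand{\PM}{\mathbb{P}}
\newcommand{\ZC}{\mathcal{Z}}
\newcommand{\LC}{\mathcal{L}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\PGL}{\mathbf{PGL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\hyp}[1]{\begin{center}\fbox{\parbox{0.8\textwidth}{{\bf Hypothesis.} {\it #1}}}\end{center}}

\title[Finite groups and lines on surfaces]{Finite groups and lines on surfaces.\\
The Fermat surface is extremal in large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Fermat surface of degree $d$ contains $3d^2$ lines, and in a few small degrees invariants of finite groups do better. We prove that this stops happening. There is an absolute constant $d_0$ such that, for every finite subgroup of $\GL_4(\CM)$ and every $d\ge d_0$, the general invariant surface of degree $d$, if smooth, contains at most $3d^2$ lines, with equality only for the Fermat surface. The same holds for every smooth member of a small family of invariants, for every smooth surface with a large automorphism group, and for every smooth surface with a sparse equation. In all these cases we classify the surfaces with more than $2.8\,d^2$ lines.
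\end{abstract}

\maketitle

\section{Introduction}

A smooth cubic surface in $\PM^3(\CM)$ contains $27$ lines, and a smooth quartic at most $64$ \cite{segre,rams-schuett}. In degree $d$, Bauer and Rams \cite{bauer-rams} proved the upper bound $11d^2-30d+18$, while the Fermat surface
$$x^d+y^d+z^d+t^d=0$$
contains $3d^2$ lines. Surfaces with more lines have been found by imposing symmetry. The octic with $352$ lines of Boissi\`ere and Sarti \cite{boissiere-sarti} is defined by a fundamental invariant of the reflection group $G_{31}$, and Bonnaf\'e and Sarti \cite{bonnafe-sarti} obtained its lines from Springer theory. Recently, Yu and Zhu \cite{yu-zhu} found a quintic with $85$ lines.

The closest earlier result to ours concerns the surfaces $\varphi(x,y)=\psi(z,t)$, which are the invariants of one particular cyclic group. Among them the maximal number of lines is $3d^2$, except for $d\in\{4,6,8,12,20\}$ \cite{chm,boissiere-sarti}. Here we consider all finite groups at once, and we address the following questions:
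\begin{itemize}
\item[(a)] Can a finite group force more than $3d^2$ lines on a smooth surface of arbitrarily large degree?
\item[(b)] Can special members of small invariant families, such as pencils, do so? Can equations with few monomials?
\item[(c)] Which of these surfaces come close to $3d^2$ lines?
\end{itemize}
The answer to (a) and (b) is negative, and the answer to (c) is a single explicit family besides the Fermat surface. The group is allowed to vary with $d$. We do not settle whether $3d^2$ is the maximum over \emph{all} smooth surfaces of large degree, and our bounds on $d$ are far too large to list the exceptional degrees.

The paper is organized as follows. Section~\ref{sec:prelim} sorts lines according to their position relative to the coordinate tetrahedron. Section~\ref{sec:ab} studies the surfaces
$$X_{a,b}:\quad (xy+a\,zt)(x^{d-2}+y^{d-2})+(zt+b\,xy)(z^{d-2}+t^{d-2})=0,$$
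which are invariant under a product of two dihedral reflection groups.

\begin{theorem}\label{theo:ab}
Let $d\ge 27$. The surface $X_{a,b}$ is smooth for $(a,b)$ in a Zariski open neighbourhood of $(0,0)$. Whenever it is smooth, its number of lines is given by Table~\ref{table:lines}.
\end{theorem}

\begin{table}[ht]
$$\begin{array}{|c|c|}
\hline
\text{surface} & \text{number of lines}\\ \hline
\text{Fermat} & 3d^2\\
X_{0,0} & 3d^2-4d\\
X_{a,b},\ \text{exactly one of $a$, $b$ zero} & 3d^2-6d+4\\
X_{a,b},\ ab\neq 0 & 3d^2-8d+8\\ \hline
\end{array}$$
\caption{The surfaces of Fermat type}\label{table:lines}
\end{table}

We say that a smooth surface is \emph{of Fermat type} if it is projectively equivalent to a surface of Table~\ref{table:lines}. In Section~\ref{sec:transversals} we characterize these surfaces without assuming any symmetry. A \emph{transversal} is a line which meets two opposite edges of the coordinate tetrahedron away from the vertices.

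\begin{theorem}\label{theo:transversals}
A smooth surface of degree $d\ge 65$ which contains at least $\frac{11}{4}d^2$ transversals is of Fermat type.
\end{theorem}

Our remaining results establish, for various smooth surfaces $X$ of degree $d$, the following property:
\begin{equation}\tag{$*$}
\text{\it $X$ contains at most $\tfrac{14}{5}d^2$ lines, or $X$ is of Fermat type.}
\end{equation}
By Theorem~\ref{theo:ab}, for $d\ge 27$ this implies that $X$ \emph{contains at most $3d^2$ lines, with equality only if $X$ is projectively equivalent to the Fermat surface}. Section~\ref{sec:sparse} deals with sparse equations.

\begin{theorem}\label{theo:sparse}
Let $X$ be a smooth surface of degree $d$ with equation $\sum_{i=1}^s m_iA_i=0$, where the $m_i$ are monomials and the $A_i$ are homogeneous polynomials. If
$$s^2+\sum_{i=1}^s\deg A_i\le 10^{-4}d,$$
then $X$ satisfies $(*)$. In particular, this holds if the equation of $X$ has at most $\sqrt d/100$ monomials.
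\end{theorem}

Section~\ref{sec:groups} contains the proof of our main result.

\begin{theorem}\label{theo:main}
There are absolute constants $c,C,d_0>0$ such that the following holds for every $d\ge d_0$, every finite group $G\subset\GL_4(\CM)$ and every linear character $\chi$ of $G$. Let $\LC$ be the space of forms $f$ of degree $d$ with $f\circ g=\chi(g)f$ for all $g\in G$.
\begin{itemize}
\item[(a)] The elements of $\LC$ defining a smooth surface which violates $(*)$ lie in a closed subset of codimension greater than $c\,d^{1/3}$. In particular, the general member of $\LC$, if smooth, satisfies $(*)$.
\item[(b)] If $\dim\LC\le c\,d^{1/3}$, then every smooth member of $\LC$ satisfies $(*)$.
\item[(c)] If the image of $G$ in $\PGL_4(\CM)$ has order at least $Cd^2$, then every smooth member of $\LC$ satisfies $(*)$.
\end{itemize}
\end{theorem}

The Appendix contains two auxiliary estimates. The first is a form of the Wronskian argument of Voloch \cite{voloch} and Brownawell--Masser \cite{brownawell-masser}. Wronskians were used in \cite{cgkps} to cut a lacunary polynomial into pieces sharing its linear factors, and we use them in the same spirit. The averaging over grids in Section~\ref{sec:sparse} is the shifting technique of \cite{hochbaum-maass}.

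\bigskip
\noindent{\bf Hypothesis and notation.}
We work over $\CM$. We set $V=\CM^4$, with coordinates $(x,y,z,t)=(x_1,x_2,x_3,x_4)$. Throughout, $f$ is a form of degree $d\ge 5$ and $X=\ZC(f)\subset\PM(V)$ is its zero set. If $X$ is smooth, then $f$ is irreducible and $X$ contains finitely many lines. Moreover, the Gauss map is then a finite morphism, so every plane section has isolated singularities and is reduced.

\section{Preliminaries on lines and the coordinate tetrahedron}\label{sec:prelim}

The words \emph{vertex}, \emph{edge} and \emph{face} refer to the coordinate tetrahedron. If $X$ is smooth, then $f$ does not vanish doubly along an edge. Hence:
\begin{equation}\label{eq:edge}
\text{\it $f$ has total degree at least $d-1$ in each pair of coordinates.}
\end{equation}

We call a line \emph{ordinary} if it lies in no face, contains no vertex and is not a transversal. A line which meets two adjacent edges away from the vertices lies in a face. So an ordinary line $L$ meets at most one edge, and it meets the union of the faces in three or four distinct points.

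We say that a coordinate is \emph{isolated} on $L$ if no other coordinate vanishes at its zero on $L$. At least two coordinates are isolated on each ordinary line.

\begin{lemma}\label{lem:boundary}
If $X$ is smooth, then at most $8d$ lines of $X$ are neither ordinary nor transversals.
\end{lemma}

\begin{proof}
Such a line lies in a face or in the tangent plane of $X$ at a vertex, and a plane contains at most $d$ lines of $X$.
\end{proof}

\section{The surfaces $X_{a,b}$}\label{sec:ab}

\hyp{In this section $X=X_{a,b}$ and $n=d-2$.}

We put $u=xy$, $u'=zt$, $v=x^n+y^n$ and $v'=z^n+t^n$. These are fundamental invariants of the reflection group $W=G(n,n,2)\times G(n,n,2)$, and
$$f=pv+p'v',\qquad\text{where}\quad p=u+au',\quad p'=u'+bu.$$
Consider the polynomial
$$\Delta(r)=r^n(r+b)^2-(1+ar)^2$$
of degree $d$. If $ab\ne1$, then none of $r$, $r+b$ and $1+ar$ vanishes at a root of $\Delta$.

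\subsection{Smoothness}

\begin{pro}\label{prop:smooth}
The surface $X_{a,b}$ is smooth if and only if $ab\neq1$ and $\Delta$ has $d$ distinct roots.
\end{pro}

\begin{proof}
If $ab=1$, then $f$ is reducible. Assume that $ab\ne1$. At a singular point we have
$$0=xf_x-yf_y=np(x^n-y^n)\qquad\text{and}\qquad 0=zf_z-tf_t=np'(z^n-t^n).$$
There are three cases.
\begin{itemize}
\item If $p=p'=0$, then $u=u'=0$, and by symmetry we may assume that $x=z=0$. Then $f_x=y(y^n+bt^n)$ and $f_z=t(ay^n+t^n)$ have no common zero.
\item If $p=0$ and $p'\neq0$, then $v'=0$ and $z^n=t^n$, so $z=t=0$. This gives $u'=u=0$ and $p'=0$, a contradiction. The case $p\neq 0$, $p'=0$ is symmetric.
\item If $pp'\neq0$, then $x^n=y^n$, $z^n=t^n$ and $px^n+p'z^n=0$. So no coordinate vanishes, and $r=u'/u$ is a root of $\Delta$.
\end{itemize}
Conversely, every root $r$ of $\Delta$ comes from a point satisfying the equations of the third case: take $x=y=1$, $z^n=-(1+ar)/(r+b)$ and $t=r/z$. By Euler's identity, such a point is singular if and only if $xf_x+yf_y=0$. At this point,
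$$\frac{xf_x+yf_y}{pv}=n+\frac{2}{1+ar}-\frac{2b}{r+b}
=r\frac{\partial}{\partial r}\log\frac{r^n(r+b)^2}{(1+ar)^2},$$
which vanishes exactly when $r$ is a multiple root of $\Delta$.
\end{proof}

\subsection{Lines}

\begin{proof}[Proof of Theorem~\ref{theo:ab}]
For $a=b=0$ we have $\Delta=r^d-1$, which gives the first assertion. Assume now that $X$ is smooth.

Suppose that $L\subset X$ is an ordinary line. By symmetry, we may assume that $x$ is isolated on $L$. Apply Lemma~\ref{lem:wronskian} to the four terms $x^np$, $y^np$, $z^np'$, $t^np'$. Since $n>4^2+8$, the first term is alone in its block, so $p=xy+azt$ vanishes on $L$. Evaluating at the zero of $x$ gives $a=0$. Then $xy$ vanishes on $L$, a contradiction. So $X$ contains no ordinary line.

The transversal joining $[x:y:0:0]$ to $[0:0:z:t]$ lies in $X$ if and only if $v=v'=0$. This gives $n^2$ lines. On the transversal $z=\alpha x$, $t=\beta y$, with $r=\alpha\beta$, we have
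$$f=xy\bigl((1+ar)(x^n+y^n)+(r+b)(\alpha^nx^n+\beta^ny^n)\bigr).$$
This vanishes if and only if $\Delta(r)=0$ and $\alpha^n=-(1+ar)/(r+b)$, which gives $dn$ lines. The third pair of opposite edges also gives $dn$ lines. So there are $n^2+2dn=3d^2-8d+4$ transversals.

The tangent plane at each vertex is a face, so only the faces remain. The section by $x=0$ is $zt(ay^n+z^n+t^n)=0$. It contains two edges, and it contains $n$ further lines if $a=0$ and no other line if $a\neq0$. The other faces are similar. Altogether we find four edges, and $2n$ more lines for each of $a$, $b$ which is zero. The count for the Fermat surface is classical.
\end{proof}

\begin{remark}
Let $\zeta$ be a primitive $2n$-th root of unity, and let $G$ be generated by $W$ and $\gamma=\operatorname{diag}(\zeta,\zeta^{-1},\zeta,\zeta^{-1})$. The $W$-invariant forms of degree $d$ on which $\gamma$ acts by $-1$ are spanned by $uv$, $u'v$, $uv'$ and $u'v'$. So the general $X_{a,b}$ does occur as a general member in Theorem~\ref{theo:main}(a). The Fermat surface occurs for $G=G(d,1,4)$.
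\end{remark}

\section{Surfaces with many transversals}\label{sec:transversals}

\hyp{In this section $X$ is smooth.}

\subsection{One pair of opposite edges}
The three pairs of opposite edges correspond to the three splittings $\sigma$ of the coordinates into two pairs. Let $N_\sigma$ be the number of transversals in $X$ meeting the edges given by $\sigma$.

Take $\sigma=(xy|zt)$ and write $f=\sum_jf_j$, where $f_j$ has degree $j$ in $(x,y)$ and degree $d-j$ in $(z,t)$. The lines meeting both edges are parametrized by $\PM^1\times\PM^1$. Those contained in $X$ form the common zero set $Z$ of the $f_j$, which is finite. An irreducible curve $\Gamma$ of bidegree $(p,q)$ therefore meets some $\ZC(f_j)$ properly, in at most $p(d-j)+qj$ points. Summing over components, we get for every curve $\Gamma$ of bidegree $(p,q)$:
\begin{equation}\label{eq:curve}
|Z\cap\Gamma|\le d(p+q).
\end{equation}

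\begin{lemma}\label{lem:loss}
If $f_i\neq0$, then $N_\sigma\le d^2-i(d-i)+2d$.
\end{lemma}

\begin{proof}
By \eqref{eq:edge}, there is $j\in\{d-1,d\}$ with $f_j\neq0$. Write the reduced curve $\ZC(f_j)$ as $\Gamma'\cup\Gamma''$, where $\Gamma'$ is the union of the components contained in $\ZC(f_i)$ and $\Gamma''$ is the union of the others. Then $\Gamma'$ has bidegree $(p,q)$ with $p\le i$ and $q\le1$, and $\Gamma''$ has bidegree at most $(d-p,1)$. We apply \eqref{eq:curve} to $\Gamma'$ and intersect $\Gamma''$ with $\ZC(f_i)$:
$$|Z|\le d(p+1)+(d-p)(d-i)+i=d^2-i(d-p)+d+i.$$
The lemma follows since $p\le i\le d$.
\end{proof}

\subsection{The three pairs together}

\hyp{Until the end of this section, $d\ge65$ and $\sum_\sigma N_\sigma\ge\frac{11}{4}d^2$. We put $e=\lfloor d/4\rfloor+6$, so that $e<d/2$.}

\begin{lemma}\label{lem:corners}
We have $f=F_1+F_2+F_3+F_4$, where $F_k=x_k^{d-e}A_k$ and $A_k$ is a nonzero form of degree $e$.
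\end{lemma}

\begin{proof}
Let $\prod_kx_k^{a_k}$ be a monomial of $f$. In each splitting $\sigma$, choose a pair in which this monomial has degree $i_\sigma\le d/2$. Lemma~\ref{lem:loss} gives $\sum_\sigma i_\sigma(d-i_\sigma)\le d^2/4+6d$, whence
$$\sum_\sigma i_\sigma\le d/2+12<d.$$
The three chosen pairs either all contain some coordinate $x_k$, or all omit some coordinate $x_k$. In the first case $\sum_\sigma i_\sigma=d+2a_k$, which is impossible. In the second case $\sum_\sigma i_\sigma=2(d-a_k)$, so $a_k\ge d-e$. This gives the decomposition. If $A_k$ were zero, then $X$ would be singular at the $k$-th vertex.
\end{proof}

\begin{lemma}\label{lem:ratio}
For $k\neq l$, the rational function $F_k/F_l$ is invariant under the simultaneous scaling of $x_k$ and $x_l$.
\end{lemma}

\begin{proof}
We may assume that $(k,l)=(1,2)$, and we take $\sigma=(xy|zt)$. For $j\ge d-e$, only $F_1$ and $F_2$ contribute to $f_j$. So
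$$f_j=x^{d-e}A_{1,j}+y^{d-e}A_{2,j},$$
where $A_{1,j}$ and $A_{2,j}$ are the components of $A_1$ and $A_2$ of bidegree $(j-d+e,\,d-j)$. At a point of $Z$, the nonzero vector $(x^{d-e},y^{d-e})$ is in the kernel of the matrix with rows $(A_{1,j},A_{2,j})$. Hence the $2\times2$ minors of this matrix vanish on $Z$.

These minors are bihomogeneous of total degree $2e$. If one of them is nonzero, then \eqref{eq:curve} gives $N_\sigma\le2ed\le d^2/2+12d$. But Lemma~\ref{lem:loss}, applied to the other two splittings, gives
$$N_\sigma\ge\tfrac{11}{4}d^2-2(d^2+2d)=\tfrac34d^2-4d.$$
This is a contradiction, as $d>64$. So the two columns, which are nonzero, are proportional. Therefore $A_1/A_2=A_{1,j}/A_{2,j}$ for some $j$, and this has bidegree $(0,0)$.
\end{proof}

\begin{lemma}\label{lem:factors}
Up to a nonzero scalar, each $F_k$ is equal either to $x_k^d$ or to
$$x_k^{d-2}q_k,\qquad q_k=x_kx_{k'}+\beta_kx_lx_m,$$
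where $\{k,k',l,m\}=\{1,2,3,4\}$ and $\beta_k\in\CM$.
\end{lemma}

\begin{proof}
Let $g$ be an irreducible factor of $F_k$ which is not a multiple of a coordinate. Suppose that $g$ is not bihomogeneous for a splitting $\sigma$. The zeros and poles of a function invariant under a one-dimensional torus are stable under that torus. So Lemma~\ref{lem:ratio} shows that $g$ has the same multiplicity in $F_i$ and $F_j$ whenever $\{x_i,x_j\}$ is a pair of $\sigma$. If this happened for two splittings, then $g$ would divide all the $F_i$, hence $f$. This is impossible, since $\deg g\le e$.

So $g$ is bihomogeneous for two splittings, say $(xz|yt)$ and $(xt|yz)$. The exponents of its monomials then differ by multiples of $(1,1,-1,-1)$. As $g$ has no monomial factor, it is a binary form in $xy$ and $zt$. As it is irreducible, $g=\alpha xy+\beta zt$ with $\alpha\beta\neq0$.

Consequently, every irreducible factor of $F_k$ other than $x_k$ vanishes at the $k$-th vertex. The other $F_i$ vanish there to order at least $d-e\ge2$. Since $X$ is smooth, $F_k$ has at most one such factor, counted with multiplicity.
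\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:transversals}]
Put $k'=k$ if $F_k$ is a multiple of $x_k^d$. For $l\neq k$, the total degree of $F_k$ in $(x_k,x_l)$ is $d$ if $k'\in\{k,l\}$, and $d-1$ otherwise. So Lemma~\ref{lem:ratio} gives
\begin{equation}\label{eq:partner}
k'\in\{k,l\}\iff l'\in\{k,l\}.
\end{equation}

Assume first that $k\mapsto k'$ has a fixed point, say $1'=1$. Then $l'\in\{1,l\}$ for all $l$. Applying \eqref{eq:partner} to pairs in $\{2,3,4\}$, we see that either $l'=l$ for all $l$, or $2'=3'=4'=1$. In the first case $X$ is the Fermat surface, up to scaling the coordinates. In the second case, Lemma~\ref{lem:ratio} applied to $F_l/F_1$ gives $\beta_l=0$ for $l=2,3,4$. Then $x$ divides $f$, which is impossible.

Assume now that there is no fixed point. By \eqref{eq:partner}, the map $k\mapsto k'$ is an involution, say $(12)(34)$. All the $q_k$ are then combinations of $xy$ and $zt$. The ratio $q_1/q_2$ is a function of $xy/zt$ and is invariant under scaling $(x,y)$, so it is constant. The same holds for $q_3/q_4$. Finally, we scale the coordinates so that $x^{d-1}y$, $xy^{d-1}$, $z^{d-1}t$ and $zt^{d-1}$ have coefficient $1$. Then $X=X_{a,b}$ for some $a$, $b$.
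\end{proof}

\section{Sparse equations}\label{sec:sparse}

\hyp{In this section $X$ is smooth, $d\ge2000$ and $D=\lfloor d/2000\rfloor$.}

\subsection{Counting ordinary lines}
A \emph{decomposition of $f$ relative to $(z,t)$} is a finite sum
$$f=\sum_{\alpha\in I}z^{b_\alpha}t^{e_\alpha}B_\alpha$$
of forms of degree $d$, in which each $B_\alpha$ has total degree at most $D$ in $(z,t)$. There is no restriction on its degree in $(x,y)$. We call $(b_\alpha,e_\alpha)$ the \emph{position} of the term $\alpha$. The \emph{width} of a nonempty subset $J\subset I$ is
$$\bigl(\max_Jb_\alpha-\min_Jb_\alpha\bigr)+\bigl(\max_Je_\alpha-\min_Je_\alpha\bigr).$$
We say that a line $L$ \emph{splits} the decomposition if $I$ has a partition into blocks, of total width at most $D/2$, such that the sum over each block vanishes on $L$. The partition may depend on $L$.

\begin{pro}\label{prop:count}
A given decomposition is split by at most $12Dd$ ordinary lines.
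\end{pro}

\begin{proof}
For $\omega\in\{0,\dots,D-1\}$, group the terms into \emph{boxes} according to the value of
$$\bigl(\lfloor(b_\alpha+\omega)/D\rfloor,\ \lfloor(e_\alpha+\omega)/D\rfloor\bigr).$$
A block of width $w$ meets several boxes for at most $w$ values of $\omega$. So, if $L$ splits the decomposition, then for at least half of the values of $\omega$ the sum over every box vanishes on $L$. Hence there is one $\omega$ for which this holds for at least half of the lines to be counted. We fix it.

The sum over a box is a monomial in $z$, $t$ times a form of degree at most $3D$ in $(z,t)$. Let $h_1,\dots,h_\nu$ be the nonzero forms obtained in this way. It suffices to show that they vanish simultaneously on at most $6Dd$ ordinary lines. They have no common factor: such a factor would divide $f$, whereas $f$ is irreducible and has degree at least $d-1>3D$ in $(z,t)$ by \eqref{eq:edge}.

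Let $g$ be an irreducible factor of $h_1$, of degree $\delta$ and of degree $\varepsilon$ in $(z,t)$. Choose $h_j$ not divisible by $g$, with corresponding degrees $\delta'\le d$ and $\varepsilon'\le3D$. The multiplicities of $g$ and $h_j$ along the edge $x=y=0$ are $\delta-\varepsilon$ and $\delta'-\varepsilon'$. By B\'ezout's theorem, the number of their other common lines is at most
$$\delta\delta'-(\delta-\varepsilon)(\delta'-\varepsilon')\le3D\delta+d\varepsilon.$$
The sum of these bounds over the factors $g$ of $h_1$ is at most $6Dd$.
\end{proof}

\begin{cor}\label{cor:criterion}
Assume that, for each of the six pairs of coordinates, $f$ has a decomposition relative to this pair which is split by every ordinary line of $X$ on which both coordinates are isolated. Then $X$ satisfies $(*)$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:count}, $X$ contains at most $72Dd\le0.036\,d^2$ ordinary lines. If $X$ contains more than $2.8\,d^2$ lines, then by Lemma~\ref{lem:boundary} it contains more than $2.764\,d^2-8d\ge\frac{11}{4}d^2$ transversals. So Theorem~\ref{theo:transversals} applies.
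\end{proof}

\subsection{Equations with few terms}

\begin{proof}[Proof of Theorem~\ref{theo:sparse}]
The hypothesis implies that $d\ge10^4$, and so $4\cdot10^{-4}d\le D$. We view $f=\sum m_iA_i$ as a decomposition relative to $(z,t)$, the position of the $i$-th term being $(\deg_zm_i,\deg_tm_i)$. Let $L\subset X$ be an ordinary line on which $z$ and $t$ are isolated. Lemma~\ref{lem:wronskian} gives a partition into blocks $J$ whose sums vanish on $L$, of total width at most
$$2\sum_J\Bigl(|J|^2+\sum_{i\in J}\deg A_i\Bigr)\le2\cdot10^{-4}d\le D/2.$$
The same holds for the other pairs of coordinates, and Corollary~\ref{cor:criterion} applies.
\end{proof}

\section{Finite groups}\label{sec:groups}

\hyp{In this section $G$, $\chi$ and $\LC$ are as in Theorem~\ref{theo:main}, $d\ge2000$, and $f\in\LC$ defines a smooth surface $X$.}

By Jordan's theorem \cite[Theorem~36.13]{curtis-reiner}, there is an absolute constant $j_0$ such that $G$ has a normal abelian subgroup $A$ of index at most $j_0$. The group $G$ permutes the weight spaces of $A$ in $V$. We choose coordinates in which $A$ is diagonal.

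The \emph{rank} of a line $L$ is the dimension of the restriction of $\LC$ to $L$. In \S\ref{sub:monomial} and \S\ref{sub:other} we fix an integer $r\ge1$, and we study $X$ under the assumption that all its lines have rank at most $r$.

\subsection{Weight spaces of dimension one}\label{sub:monomial}
Assume that $A$ has four weight spaces, so that $G$ consists of monomial matrices. An orbit of $G$ on monomials, taken up to scalars, has at most $24$ elements. It supports at most one element of $\LC$, up to a scalar. So $\LC$ has a basis $(\phi_i)$ of forms with disjoint supports, each having at most $24$ monomials. The number of these forms is not bounded, so $f$ need not be sparse.

\begin{pro}\label{prop:monomial}
Put $h=24^2(r+1)^2$ and assume that $4608\,rh\le D=\lfloor d/2000\rfloor$. If all the lines of $X$ have rank at most $r$, then $X$ satisfies $(*)$.
\end{pro}

\begin{proof}
We check the hypothesis of Corollary~\ref{cor:criterion} for the pair $(z,t)$. Represent a monomial $m$ by the point $(\deg_zm,\deg_tm)$ of $\mathbb{R}^2$, with the sup norm. Join two monomials of the same $\phi_i$ if their distance is at most $h$. The sum of the terms of $\phi_i$ in a connected component will be called an \emph{atom}. An atom has diameter at most $23h$, and we define its position as the coordinatewise minimum of its points. Write $f=\sum c_i\phi_i$ and cut each $\phi_i$ into atoms. Since $46h\le D$, this is a decomposition of $f$ relative to $(z,t)$.

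Let $L\subset X$ be an ordinary line on which $z$ and $t$ are isolated. Choose a set $B$ of at most $r$ indices such that $(\phi_j|_L)_{j\in B}$ is a basis of $\LC|_L$. The monomials of the $\phi_j$ with $j\in B$ will be called \emph{basic}. There are at most $24r$ of them. For each $i\notin B$ there is a form
$$\rho_i=\phi_i-\sum_{j\in B}\gamma_{ij}\phi_j$$
which vanishes on $L$. The form $f-\sum_{i\notin B}c_i\rho_i$ vanishes on $L$ and is a combination of the $\phi_j$ with $j\in B$. So it is zero:
\begin{equation}\label{eq:rho}
f=\sum_{i\notin B}c_i\rho_i.
\end{equation}

Around each basic monomial draw the closed square of radius $24h$. We call \emph{clusters} the connected components of the union of these squares. An atom is \emph{near} if one of its monomials is at distance at most $h$ from a basic monomial, and \emph{far} otherwise. A near atom lies, together with its position, in one of the squares, hence in a unique cluster. For a cluster $K$, let $\tau_K$ be the linear map on $\LC$ which sends $\phi_i$ to the sum of its near atoms lying in $K$.

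The form $\rho_i$ has at most $24(r+1)$ terms. By Lemma~\ref{lem:wronskian}, they fall into groups of diameter at most $h$, each with sum vanishing on $L$. A group without basic monomials lies in a single atom of $\phi_i$. A group with a basic monomial meets only near atoms, and these all lie in the cluster of that monomial. Consequently each far atom of $\phi_i$ is a sum of such groups, and so is each $\tau_K(\rho_i)$. Thus all far atoms vanish on $L$ and, by \eqref{eq:rho}, so do all the $\tau_K(f)$.

We now take one block for each far atom, and one block for the near atoms of each cluster. The former have width $0$. The latter have total width at most $24r\cdot96h\le D/2$. So $L$ splits the decomposition.
\end{proof}

\subsection{A weight space of dimension at least two}\label{sub:other}
Assume now that $V=V_0\oplus V_1$, where $V_0$ is a weight space of dimension at least $2$ and $V_1$ is the sum of the others.

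\begin{pro}\label{prop:other}
Assume that $j_0(r+1)\le d-1$. If all the lines of $X$ have rank at most $r$, then $X$ contains at most $\frac52d^2+(2j_0+1)d$ lines.
\end{pro}

\begin{proof}
Let $\pi:V\to V_0$ be the projection. Let $G_0$ be the subgroup of those $g\in G$ for which $\pi g$ is a scalar multiple of $\pi$. It contains $A$. It preserves $V_1$, hence also $V_0$, and it acts on $V_0$ by scalars.

Since $X$ is not singular along $\PM(V_0)$, the form $f$ has a nonzero component in $\Sym^kV_0^*\otimes\Sym^{d-k}V_1^*$ for some $k\in\{d-1,d\}$. The group $G_0$ acts on this component by $\chi$, and on $\Sym^kV_0^*$ by scalars. So there is a nonzero $m\in\Sym^{d-k}V_1^*$ such that $G_0$ acts by $\chi$ on $\psi m$ for \emph{every} $\psi\in\Sym^kV_0^*$. Let $T$ be a set of representatives of $G_0\backslash G$ containing $1$. Then $|T|\le j_0$, and
$$R(\psi)=\sum_{g\in T}\chi(g)^{-1}\,(\psi m)\circ g$$
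belongs to $\LC$.

Let $g\in T\setminus\{1\}$. The linear maps $\pi$ and $\pi g$ have rank at least $2$ and are not proportional. So $\pi(w)\wedge\pi g(w)$ does not vanish for all $w\in V$, and one of its coordinates defines a quadric $Q_g$. At most $(2j_0+1)d$ lines of $X$ lie in one of the $Q_g$ or in $\ZC(m)$. Since $\PM(V_1)$ is contained in a line, at most $\frac52d^2$ lines of $X$ meet it, by Lemma~\ref{lem:meeting}. It remains to show that any other line $L$ has rank greater than $r$.

The map $\pi$ embeds $L$ in $\PM(V_0)$. Choose $r+1$ general points $[w_0],\dots,[w_r]$ of $L$. Then $m(w_i)\neq0$. Moreover, if $g\in T$ and $(g,j)\neq(1,i)$, then $\pi g(w_j)$ is not a nonzero multiple of $\pi(w_i)$. Indeed, for $j=i$ this holds because $L\not\subset Q_g$, and for $j\neq i$ because $\pi$ is not constant on $L$. As $k\ge j_0(r+1)$, there is a product $\psi_i$ of $k$ linear forms on $V_0$ which vanishes at all these vectors $\pi g(w_j)$, but not at $\pi(w_i)$. Then $R(\psi_i)(w_j)\neq0$ if and only if $i=j$. So $L$ has rank at least $r+1$.
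\end{proof}

\subsection{Proof of Theorem~\ref{theo:main}}
Put $r=\lfloor c\,d^{1/3}\rfloor+4$. We choose $c$ small enough and $d_0$ large enough so that, for $d\ge d_0$, the numerical hypotheses of Propositions~\ref{prop:monomial} and~\ref{prop:other} hold and $(2j_0+1)d\le\frac{3}{10}d^2$. These choices do not depend on $G$ or $\chi$. By the two propositions, $X$ satisfies $(*)$ as soon as all its lines have rank at most $r$.

\medskip

(a) Consider the pairs $(f,L)$ in which $L$ has rank at least $r+1$ and $f\in\LC$ vanishes on $L$. The Grassmannian of lines has dimension $4$, so these pairs form a variety of dimension at most $\dim\LC-(r+1)+4$. The closure of its image in $\LC$ has codimension at least $r-3>c\,d^{1/3}$.

\medskip

(b) In this case every line has rank at most $\dim\LC\le r$.

\medskip

(c) Take $C=11j_0$, so that the image $\bar A$ of $A$ in $\PGL_4(\CM)$ has order at least $11d^2$. A diagonal matrix which preserves an ordinary line $L$ fixes the three or four points where $L$ meets the faces. So it fixes $L$ pointwise. As $L$ contains a point with no zero coordinate, the matrix is scalar. The $\bar A$-orbit of $L$ therefore has at least $11d^2$ elements. But $X$ contains at most $11d^2-30d+18$ lines \cite{bauer-rams}, so it contains no ordinary line. We conclude by Lemma~\ref{lem:boundary} and Theorem~\ref{theo:transversals}.\qed

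\begin{remark}
The proof of Proposition~\ref{prop:monomial} uses only the shape of the basis $(\phi_i)$. So Theorem~\ref{theo:main}(a) also holds when $\LC$ is spanned by an arbitrary set of monomials of degree $d$.
\end{remark}

\bigskip
\begin{center}{\bf\large Appendix: Two estimates for lines}\end{center}
\appendix

\section{Vanishing sums on an ordinary line}

\begin{lemma}\label{lem:wronskian}
Let $(m_iA_i)_{i\in I}$ be finitely many nonzero forms of degree $d$, where the $m_i$ are monomials. Assume that their sum vanishes on an ordinary line $L$. Then $I$ has a partition into blocks $J$ such that:
\begin{itemize}
\item[(a)] $\sum_{i\in J}m_iA_i$ vanishes on $L$;
\item[(b)] if $i,j\in J$ and the coordinate $x_l$ is isolated on $L$, then
$$|\deg_{x_l}m_i-\deg_{x_l}m_j|\le|J|^2+\sum_{\nu\in J}\deg A_\nu.$$
\end{itemize}
\end{lemma}

\begin{proof}
Let $P_i$ be the restriction of $m_iA_i$ to $L$. Each $i$ with $P_i=0$ forms a block by itself. For the other indices, take the connected components of the matroid of the vectors $P_i$ \cite[Chapter~4]{oxley}. The spans of the components are in direct sum, which gives (a). Moreover, two distinct elements of one component lie in a common minimal dependent subset. So it suffices to prove (b) for a minimal dependent family $P_1,\dots,P_k$ with $k\ge2$.

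Any $k-1$ of these binary forms are a basis of their span. The Wronskian $\mathcal W$ of this span is a nonzero binary form of degree $(k-1)(d-k+2)$. Let $S$ be the set of the at most four points where $L$ meets the faces. For $p\in S$, let $o_i(p)$ be the order of $m_i|_L$ at $p$, and put $o(p)=\min_io_i(p)$. We compute $\mathcal W$ in a basis which omits an index realizing this minimum, and obtain
$$\operatorname{ord}_p\mathcal W\ge\sum_{i=1}^ko_i(p)-o(p)-\frac{(k-1)(k-2)}{2}.$$
Now sum over $S$. Since $\sum_po_i(p)=d-\deg A_i$, we get
$$\sum_{p\in S}o(p)\ge d-\sum_{\nu=1}^k\deg A_\nu-(k-1)(k-2).$$
Hence $\sum_p\bigl(o_i(p)-o(p)\bigr)\le k^2+\sum_\nu\deg A_\nu$ for each $i$, and every term on the left is nonnegative. If $p$ is the zero of an isolated coordinate $x_l$, then $o_i(p)=\deg_{x_l}m_i$. This proves (b).
\end{proof}

\section{Lines meeting a given line}

\begin{lemma}\label{lem:meeting}
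If $X$ is smooth, then a line $E\subset\PM(V)$ meets at most $\frac52d^2$ lines of $X$.
\end{lemma}

\begin{proof}
For a reduced plane curve germ with $b$ branches, we have $\mu=2\delta-b+1\ge\delta$ \cite[Theorem~10.5]{milnor}. So the total Milnor number of a reduced plane curve is at least the sum of the intersection numbers of all pairs of its components. If the curve has degree $n$ and contains $k$ lines, this sum is at least $k(n-1)/2$.

Assume first that $E\subset X$. The planes through $E$ define a morphism $X\to\PM^1$ whose fibers are reduced plane curves of degree $d-1$. Comparing Euler characteristics, we find that the sum of the Milnor numbers of all the fibers is
$$(d^3-4d^2+6d)+2(d-1)(d-4)=(d-2)^2(d+2).$$
So at most $2(d^2-4)$ other lines of $X$ meet $E$.

Assume now that $E\not\subset X$, and choose coordinates in which $E$ is given by $x=y=0$. Away from $E$, the scheme $f=f_z=f_t=0$ is the critical scheme of the map $[x:y]$ on $X$. It is finite, by generic smoothness and because plane sections have isolated singularities. Its length at a point is the Milnor number of the plane section through that point. By B\'ezout's theorem, these Milnor numbers add up to at most $d(d-1)^2$. So the planes through $E$ which are not tangent to $X$ at a point of $E$ contain at most $2d(d-1)$ lines of $X$ in all. At a point of $E$ whose tangent plane contains $E$, the line $E$ meets $X$ with multiplicity at least $2$. Hence there are at most $d/2$ remaining planes, and they contain at most $d^2/2$ lines of $X$.
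\end{proof}

\end{document}
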